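\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BLTA}{BLTA}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}
\title{A Counting Proof for the Affine Automorphism Group of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An affine automorphism of a polar code is a symbol permutation $\xv\mapsto\Am\xv+\bv$ that preserves the code. For decreasing monomial codes, Geiselhart \emph{et al.} showed that these maps include a block lower-triangular affine group (BLTA), whose blocks are given by the stabilizer of the information set. Li \emph{et al.} showed that there are no others. In this paper, we derive both results from the numbers $w_i$ of information monomials that contain the variable $x_i$: an invertible affine map is an automorphism exactly when $w_j\ge w_i$ for every nonzero entry $a_{i,j}$. The proof consists of one injection, one expansion of a product and one dimension count. It needs no matrix decomposition and no earlier result on automorphisms. Furthermore, it yields the block structure in a single pass through the information set.
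\end{abstract}

\section{Introduction}

Polar codes \cite{arikan} and Reed--Muller codes belong to the class of decreasing monomial codes, which was introduced by Bardet \emph{et al.} \cite{bardet}. Every code in this class is invariant under the lower-triangular affine group (LTA) \cite{bardet}. Ensemble decoding with successive cancellation, however, only benefits from automorphisms outside this group \cite{aed}.

Such automorphisms are provided by the theorem of Geiselhart, Elkelesh, Ebada, Cammerer and ten Brink \cite{geiselhart}. It says that the variable permutations stabilizing the information set form a product of symmetric groups on intervals, and that the BLTA group with these intervals as blocks preserves the code. Their proof of the first part is a multi-round routing procedure, which moves variables along the interlocked cycles of a permutation. The second part combines an LUP decomposition with the LTA theorem. Li \emph{et al.} \cite{li} then proved that BLTA contains all affine automorphisms, by constructing non-singular minors inductively in three cases.

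Other routes are known. Bioglio, Land and Pillet \cite{bioglio} reprove the characterization by means of elementary row-addition matrices and the algebraic structure of BLTA. The effect of exchanging one variable for another is studied in \cite{pillet}. Camps-Moreno \emph{et al.} \cite{camps} show by direct expansion that invertible matrices supported on admissible exchanges are automorphisms, without deriving the block structure or the converse. Finally, one can combine the LTA theorem with the classification of the subgroups that contain a Borel subgroup \cite[Ch.~IV, \S2]{bourbaki}, which moves the work into the Bruhat decomposition.

The contribution of this work is a shorter proof of the theorems of \cite{geiselhart} and \cite{li}, starting from the definitions. We count the information monomials that contain each variable. These counts determine the admissible exchanges (Lemma~1), and thereby the stabilizer (Theorem~1) and the BLTA automorphisms (Theorem~2). The converse (Theorem~3) is not needed for the theorem of \cite{geiselhart}, but takes only one further paragraph.

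Two of the ingredients have a history. The counts are known as Chow parameters in threshold logic \cite{winder} and as the counting vector in game theory \cite{lapidot}. The injection in Lemma~1 is the standard one for regular Boolean functions \cite[Ch.~8]{crama}, and an analogue of Theorem~1 for threshold functions appears in \cite{horvath}. Ivanov and Urbanke \cite{ivanov} use the same counts, as dimensions of derivative codes, to define partial symmetry. The expansion in Theorem~2 follows the idea of \cite{bardet} and \cite{camps}. What we have not found in the literature is the use of the counts to prove the BLTA theorem, and the dimension argument for its converse.

\section{Preliminaries}

\subsection{Polar Codes as Monomial Codes}
Let $\Omega=\{0,\dots,n-1\}$. We identify binary words of length $2^n$ with functions $\FF_2^n\to\FF_2$, so that $x_i^2=x_i$. The monomials
\[
f=\prod_{i\in\ind(f)}x_i,\qquad \ind(f)\subseteq\Omega,
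\]
form a basis of this space. We write $g\mid f$ for $\ind(g)\subseteq\ind(f)$. The \emph{monomial code} $\Cc$ with \emph{information set} $I$ is the span of a set $I$ of monomials, and its dimension is $K=|I|$. Up to reversing the symbol order, row $\ell$ of the polar transform is the monomial whose variables mark the zero bits of $\ell$.

\subsection{Decreasing Monomial Codes}
For monomials of the same degree, $g\preccurlyeq f$ means that, for each $t$, the $t$-th smallest index of $g$ is at most that of $f$. In general, $g\preccurlyeq f$ means that this holds with $f$ replaced by one of its divisors of degree $\deg(g)$. The set $I$ and its code are \emph{decreasing} if $g\preccurlyeq f$ and $f\in I$ imply $g\in I$. We use only two immediate consequences, valid for every $f\in I$:
\begin{itemize}
\item[] (D1) If $g\mid f$, then $g\in I$.
\item[] (D2) If $x_i\mid f$, $x_j\nmid f$ and $j<i$, then $(f/x_i)\,x_j\in I$.
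\end{itemize}

\subsection{Affine Automorphisms}
Let $\Aut(\Cc)$ be the group of symbol permutations that preserve $\Cc$. An affine map $T(\xv)=\Am\xv+\bv$, with $\Am=[a_{i,j}]\in\FF_2^{n\times n}$ non-singular and $\bv\in\FF_2^n$, permutes the symbols via $u\mapsto u\circ T$. This action is linear and injective. Hence, $T\in\Aut(\Cc)$ if and only if $f\circ T\in\Cc$ for all $f\in I$.

\section{Stabilizers of the Monomial Set}

A permutation $\pi$ in the symmetric group $S(\Omega)$ acts on monomials by $x_i\mapsto x_{\pi(i)}$. The \emph{stabilizer} $\Stab(I)$ is the subgroup of all $\pi$ with $\pi(I)=I$.

\smallskip
\textbf{Definition (Variable Count):}
For $i\in\Omega$, let
\[
w_i=\left|\{f\in I:\ x_i\mid f\}\right|.
\]

The following lemma replaces the condition $j<i$ in (D2) by a condition on the counts.

\smallskip
\textbf{Lemma 1 (Exchange):}
Let $I$ be decreasing. Then $w_0\ge w_1\ge\dots\ge w_{n-1}$. Moreover, if $f\in I$, $x_i\mid f$, $x_j\nmid f$ and $w_j\ge w_i$, then $(f/x_i)\,x_j\in I$.

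\textit{Proof:}
Let $I_{i,j}$ be the set of monomials in $I$ that contain $x_i$ but not $x_j$. Then
\[
w_j-w_i=|I_{j,i}|-|I_{i,j}|.
\]
For $j<i$, swapping $x_i$ and $x_j$ maps $I_{i,j}$ injectively into $I_{j,i}$ by (D2), so $w_j\ge w_i$. If equality holds, this injection is a bijection, and the swap also maps $I_{j,i}$ into $I_{i,j}$. Thus, an exchange towards a smaller index is always possible, and an exchange towards a larger index is possible if the count does not drop. \eop

\smallskip
\textbf{Definition (Blocks):}
The \emph{blocks} $\Omega_0,\dots,\Omega_{m-1}$ are the classes of indices with equal count. By Lemma~1 they are intervals, which we number from left to right. Their sizes form the \emph{block structure} $\sv=[s_0,\dots,s_{m-1}]$.

\smallskip
\textbf{Theorem 1 (Stabilizers):}
If $I$ is decreasing, then
\begin{align*}
\Stab(I)&=\{\pi\in S(\Omega):\ w_{\pi(i)}=w_i\text{ for all }i\}\\
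&=S(\Omega_0)\times\dots\times S(\Omega_{m-1}).
\end{align*}

\textit{Proof:}
Any $\pi\in\Stab(I)$ maps the monomials of $I$ containing $x_i$ onto those containing $x_{\pi(i)}$, so $w_{\pi(i)}=w_i$. Conversely, let $w_i=w_j$. The transposition $(i,j)$ fixes the monomials that contain both or neither of $x_i,x_j$, and by Lemma~1 it keeps the other members of $I$ in $I$. These transpositions generate $S(\Omega_0)\times\dots\times S(\Omega_{m-1})$. \eop

\smallskip
In particular, the blocks are the orbits of $\Stab(I)$, so $\sv$ is the block structure used in \cite{geiselhart}. We also recover \cite[Theorem~1]{geiselhart} in its original form. Call the smallest interval containing the points moved by a permutation its \emph{hull}. The \emph{interval disjoint decomposition} of $\pi$ arises from its non-trivial cycles by merging factors with intersecting hulls until all hulls are disjoint.

\smallskip
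\textbf{Corollary:}
Let $I$ be decreasing and $\pi\in\Stab(I)$. Then $\Stab(I)$ contains the group generated by all $S(H)$, where $H$ ranges over the hulls in the interval disjoint decomposition of $\pi$.

\textit{Proof:}
Each cycle of $\pi$ lies in one block, and so does its hull, since blocks are intervals. Only factors in the same block can be merged. Hence, each $H$ lies in one block, and Theorem~1 applies. \eop

\smallskip
To find $\sv$, it therefore suffices to count, for each bit position, the information row indices with a zero there. This takes $\mathcal{O}(Kn)$ bit operations, and no transposition has to be tested.

As an example, consider the $(256,128)$ code of \cite{geiselhart} generated under $\preccurlyeq$ by rows $31$ and $57$, i.e., by $x_5x_6x_7$ and $x_1x_2x_6x_7$. It contains all monomials of degree at most three, which contribute $1+7+21=29$ to each count. It also contains the monomials of degree four with at least two of $x_0,x_1,x_2$, which contribute $25$ for $i\le2$ and $13$ otherwise. The counts are $54,54,54,42,42,42,42,42$, so $\sv=[3,5]$, in agreement with \cite[Table~I]{geiselhart}.

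\section{The Automorphism Group of Polar Codes}

\textbf{Definition (BLTA):}
The group $\BLTA(\sv,n)$ consists of the maps $T(\xv)=\Am\xv+\bv$ with $\bv$ arbitrary and $\Am$ non-singular, such that $a_{i,j}=0$ whenever $j$ lies in a later block than $i$.

\smallskip
The counts decrease strictly from each block to the next. Hence, an invertible affine map lies in $\BLTA(\sv,n)$ if and only if
\begin{equation}\label{eq:crit}
a_{i,j}=1\ \Longrightarrow\ w_j\ge w_i\qquad\text{for all }i,j\in\Omega.
\end{equation}

\textbf{Theorem 2 (Automorphisms of Polar Codes):}
For every decreasing monomial code $\Cc$ whose stabilizer $\Stab(I)$ has block structure $\sv$,
\[
\BLTA(\sv,n)\subseteq\Aut(\Cc).
\]

\textit{Proof:}
Let $T$ satisfy \eqref{eq:crit}, let $f\in I$, and multiply out
\[
f\circ T=\prod_{i\in\ind(f)}\Big(b_i+\sum_{j\in\Omega}a_{i,j}x_j\Big).
\]
A nonzero term takes variables $x_{j_1},\dots,x_{j_d}$ from distinct factors $i_1,\dots,i_d$, and constants from the remaining factors. It thus equals $g=x_{j_1}\cdots x_{j_d}$, where indices may repeat and $w_{j_t}\ge w_{i_t}$ for all $t$. It suffices to show that $g\in I$.

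Start with $h=x_{i_1}\cdots x_{i_d}$, which is in $I$ by (D1). While $g\nmid h$, choose $t$ with $x_{j_t}\nmid h$ and replace the $t$-th factor $x_{i_t}$ of $h$ by $x_{j_t}$. The factors of $h$ remain distinct, and $h$ remains in $I$ by Lemma~1. No $t$ is chosen twice, since $x_{j_t}$ divides $h$ from then on. After at most $d$ steps we have $g\mid h$, and $g\in I$ by (D1). \eop

\smallskip
This completes the proof of the main theorem of \cite{geiselhart}. The LTA theorem of \cite{bardet} is included as a special case. The same counts also give the converse of \cite{li}, and this direction does not require $I$ to be decreasing.

\smallskip
\textbf{Theorem 3 (Converse):}
Every affine automorphism of a monomial code satisfies \eqref{eq:crit}. In particular, the affine automorphism group of a decreasing monomial code equals $\BLTA(\sv,n)$.

\textit{Proof:}
Let $T\in\Aut(\Cc)$ be affine, and suppose that $a_{i,j}=1$ but $w_i>w_j$. Let $U$ be spanned by the monomials of $I$ that contain $x_i$, and $V$ by those that do not contain $x_j$. The subspaces $U\circ T$ and $V$ of $\Cc$ have dimensions $w_i$ and $K-w_j$, whose sum exceeds $K$. Hence, there is a nonzero $v\in V$ with $v=u\circ T$ and $u\in U$. Take any point $\xv$, and let $\ev_j$ be the $j$-th unit vector. Since $a_{i,j}=1$, one of $T(\xv)$ and $T(\xv+\ev_j)$ has $i$-th coordinate zero, and $u$ vanishes there. So $v$ vanishes at $\xv$ or at $\xv+\ev_j$. As $v$ does not depend on $x_j$, it vanishes at both. Thus $v=0$, a contradiction. The second claim follows with Theorem~2. \eop

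\section{Conclusion}
The affine automorphisms of a decreasing monomial code are determined by how often each variable occurs in its information set. Variables with equal counts form the blocks, and an affine automorphism may substitute into a variable exactly those variables that occur at least as often. This gives the stabilizer theorem, the BLTA theorem and its converse in one short paragraph each. Non-affine automorphisms, which exist for some polar codes \cite{pillet}, are outside the scope of these statements.

\end{document}
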